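\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qz}{{\mathbb Q}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\caln}{{\cal N}}
\newcommand{\calb}{{\cal B}}
\newcommand{\calo}{{\cal O}}
\newcommand{\cals}{{\cal S}}
\newcommand{\calu}{{\cal U}}
\newcommand{\gm}{{\mathfrak m}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{{\hfill$\Diamond$}\vspace{1.5ex}}

\title{Relations and initial terms for the cohomology ring of moduli
spaces of stable bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent
Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$, and let $\caln$
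be the moduli space of stable bundles on $\Sigma$ of rank $r\ge2$ with fixed
determinant of degree $-d$ prime to $r$. By twisting and dualizing we may
assume $0<d\le r/2$. Cohomology has rational coefficients, and we put
\[
  n\ :=\ (r-1)(g-1)\,.
\]
Let $\omega\in H^2(\Sigma)$ be the class of a point and $e_1,\ldots,e_{2g}$
a symplectic basis of $H^1(\Sigma)$, with $e_ae_{a+g}=\omega$. If $\calu$ is
a universal bundle, write $x_1,\ldots,x_r$ for the Chern roots of
$\calu\otimes(\det\calu)^{-1/r}$. Their elementary symmetric functions
decompose as
\[
  \sigma_k(x_1,\ldots,x_r)\ =\ \beta_k+\sum_a\psi_{k,a}\otimes e_a
  +\alpha_k\otimes\omega\,,\qquad 2\le k\le r\,.
\]
These classes generate \cite{ab}. So $H^*(\caln)=\D/I$, where $\D$ is the free
graded commutative algebra on the $\alpha_k$, $\beta_k$, $\psi_{k,a}$.

In rank two the ideal $I$ is known very precisely. Siebert and Tian \cite{st}
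described the subring generated by Newstead's classes $\alpha$, $\beta$,
$\gamma$ by one generating function: its coefficients of order $\ge g$ are
the relations, they obey a recursion, and their initial terms can be read off.
This gives the initial ideal, or Leitideal, and the basis
$\alpha^a\beta^b\gamma^c$, $a+b+c<g$. Independent treatments are \cite{ba},
\cite{kn}, \cite{za}. In higher rank there are complete sets of relations
\cite{ea}, \cite{ek2} and a residue formula for the intersection products
\cite{jk}, but these do not tell which monomials can be eliminated. Whether
the computation of the Leitideal extends to higher rank was already asked in
\cite{st}.

We show that the generating function and its initial terms extend to all
ranks and degrees, and that the symmetry of the rank two Leitideal does not.

Give $\alpha_k$, $\psi_{k,a}$, $\beta_k$ the {\em weights} $2$, $1$, $0$.
The Leitideal $\In(I)$ is spanned by the parts of highest weight of the
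homogeneous elements of $I$. If a monomial $M$ has $p$ factors $\alpha_k$ and
$p_a$ factors $\psi_{k,a}$ (with any $k$), its {\em length} is
\[
  \ell(M)\ :=\ p+\sum_{a=1}^g\max(p_a,p_{a+g})\,.
\]
Let $J$ be the Jacobian of $\Sigma$ and $\xi=\sum\xi_a\otimes e_a$ the first
Chern class of the Poincar\'e bundle. For a power series $F(x)$ define classes
on $\caln\times J$ by
\[
  \sum_{i=1}^rF(x_i+\xi)\ =\ [F]_0+\sum_a[F]_a\otimes e_a
  +[F]_\omega\otimes\omega\,,
\]
and let $\partial^{-1}F$ be the primitive of $F$ vanishing at $0$. Take series
$z=1+\sum_{k\ge1}z_kx^k$ and $\eta_a=\sum_{k\ge0}\eta_{a,k}x^k$,
$1\le a\le g$, with even variables $z_k$ and odd variables $\eta_{a,k}$. With
$\kappa:=g-1+d/r$, put
\[
  \Phi\ :=\ \exp\Big(-[\partial^{-1}\log z]_\omega+\kappa\,[\log z]_0
  +\sum_{a=1}^g[\partial^{-1}(\eta_a/z)]_a\Big)\,.
\]

\begin{theorem}\label{main}
For all $r$, $d$, $g$ as above the following holds.
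\begin{itemize}
\item[\rm(i)] The coefficients of $\Phi$ of order greater than $r(g-1)+d$ in
the $z_k$, $\eta_{a,k}$ vanish in $H^*(\caln\times J)$.
\item[\rm(ii)] Every monomial of length $\ge n+d$ is the initial term of a
relation. The monomials of length $<n+d$ span $H^*(\caln)$.
\item[\rm(iii)] This bound is optimal: $\alpha_2^{n+d-1}$ is not a linear
combination of other monomials in $H^*(\caln)$.
\end{itemize}
\end{theorem}

The coefficients of $\Phi$ are computed by a two-term recursion
(Proposition~\ref{recursion}). For $\eta=0$ statement (i) follows from
Mumford's relations; the odd variables are what lets us count the
$\psi_{k,a}$ in (ii). For $r=2$ one has $n+d=g$, and $\Phi$ specializes to the
generating function of \cite{st}.

Now consider the bigraded ring
\[
  \D/\In(I)\ =\ \bigoplus_{w,i}\gr_wH^i(\caln)\,,
\]
where $w$ is the weight. It is the graded ring of the Chern filtration of Lim,
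Moreira and Pi \cite{lmp}, whose Chern degree is $(i+w)/2$. They showed that
the top class has weight $2n$, and that in rank two
\begin{equation}\label{selfdual}
  \dim\gr_wH^i(\caln)\ =\ \dim\gr_{2n-w}H^{2\dim\caln-i}(\caln)
  \qquad\mbox{for all }w,i\,.
\end{equation}
This means that $\D/\In(I)$ still satisfies Poincar\'e duality, so that the
Leitideal is determined by the intersection products of weight $2n$ alone.
They conjectured a formula implying (\ref{selfdual}) for $r=3$, observed that
(\ref{selfdual}) cannot hold for every degree, and asked whether it holds for
$d=1$ in every rank \cite[Question~0.8]{lmp}. The answer is no.

\begin{theorem}\label{fails}
If $d>1$, then {\rm(\ref{selfdual})} fails for every $g\ge2$. If $d=1$, it
fails whenever $4\le r<g$, and for $r=g=4$. More precisely, if $d=1$, $r\ge4$
and
\[
  \binom{r-1}2\ <\ 2m\ \le\ \Big\lfloor\frac{r-1}2\Big\rfloor(g-1)+1\,,
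\]
then $\dim\gr_{2n}H^{2n+4m}(\caln)>\dim\gr_0H^{2\dim\caln-2n-4m}(\caln)$.
\end{theorem}

For instance, if $r=g=4$ then $\dim\gr_{18}H^{26}>\dim\gr_0H^{64}$.

In two respects we fall short of the rank two picture. For $r\ge3$ we claim
neither that the relations in Theorem~\ref{main} are complete nor a monomial
basis. And Theorem~\ref{fails} does not treat $r=3$, nor $d=1$ when $g$ is too
small for an integer $m$ as above to exist.

\section{Method and notation}

Both theorems use the formula of Jeffrey and Kirwan. In multiplicative
coordinates its integrand becomes a homogeneous rational function, and
Theorem~\ref{main} follows by counting degrees. For Theorem~\ref{fails} we
look at homology classes killed by all $\beta_k$. The term of lowest weight in
the residue formula, which was used before in \cite{ek1} and \cite{lmp},
restricts such a class if it is dual to a polynomial in the $\beta_k$. We
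violate this restriction with families of Hecke modifications, a construction
going back to Narasimhan and Ramanan \cite{nr}.

Let $\calb$ be the stack of all bundles of rank $r$ with a fixed determinant,
of any degree $D$. It is smooth, and $H^*(\calb)=\D$. For $D=-d$ the open
substack of stable bundles has the cohomology of $\caln$; see \cite{ab} and
\cite[\S1.2]{lmp}. Recall that removing a closed substack of codimension $c$
from a smooth stack is injective on $H^i$, and surjective on $H_i$, for $i<2c$.
The next two lemmas are standard in spirit, cf.\ \cite{ek2}.

\begin{lemma}\label{codim}
The bundles in $\calb$ having a subsheaf of rank $k$ and degree $\ge e$ form
a closed substack of codimension at least $k(r-k)(g-1)+re-kD$.
\end{lemma}
\pf
It is closed because Quot schemes are proper. It is covered by the stacks of
extensions $0\to F\to E\to F'\to0$ of bundles with the given determinant, where
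$F$ has rank $k$ and degree $e'\ge e$. Such a stack has dimension
$\dim\calb+\chi(F,F')$, and $-\chi(F,F')=k(r-k)(g-1)+re'-kD$.
\qed

For $D=-d$ let $V_k\subset\calb$ be the closed substack of bundles with a
subsheaf of rank $k$ and slope $>-d/r$. For a closed substack $V$ let $I(V)$ be
the kernel of $H^*(\calb)\to H^*(\calb\setminus V)$.

\begin{lemma}\label{sum}
$I=I(V_1)+\ldots+I(V_{r-1})$.
\end{lemma}
\pf
We have $I=I(V_1\cup\ldots\cup V_{r-1})$, so it suffices to prove
$I(V\cup V')=I(V)+I(V')$ in a fixed degree $i$. After removing a closed
substack of large codimension, $\calb$ is the quotient of a smooth variety by
a linear group, and mixed Hodge theory \cite{de} applies. The group
$H^i(\calb)$ is pure, since the ring is generated by K\"unneth components of
Chern classes. Cohomology $H^i_V(\calb)$ with supports in a closed substack has
Hodge weights $\ge i$. By strictness, $I(V)$ in degree $i$ is the image of the
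part of Hodge weight $i$ of $H^i_V(\calb)$. In the exact sequence
\[
  H^i_V\oplus H^i_{V'}\longrightarrow H^i_{V\cup V'}\longrightarrow
  H^{i+1}_{V\cap V'}
\]
the last group has Hodge weights $>i$. So the first map is onto in Hodge
weight $i$.
\qed

\section{Computation of intersection products}

Let $X_1,\ldots,X_r$, with $\sum X_i=0$, be coordinates on the Lie algebra of
the maximal torus $T\subset SU(r)$, and put $\Delta=\prod_{i<j}(X_i-X_j)$. We
identify $K:=\qz[\beta_2,\ldots,\beta_r]$ with the ring of symmetric
polynomials in $X$, and write $\gm=(\beta_2,\ldots,\beta_r)\subset K$. Let
$\zeta_i^a$, with $\sum_i\zeta_i^a=0$, be the standard generators of
$H^1(T^{2g})$. Substituting $X_i+\sum_a\zeta_i^a\otimes e_a$ for $x_i$ defines
a ring homomorphism $u\mapsto u_T$ from $\D$ to $\qz[X]\otimes H^*(T^{2g})$.
For example
\[
  (\alpha_k)_T\ =\ -\sum_{i,j}\sum_{a=1}^g
  \frac{\partial^2\sigma_k}{\partial X_i\partial X_j}\,\zeta_i^a\zeta_j^{a+g}\,.
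\]
We denote by $\Res$ the iterated residue
$\Res_{X_1-X_2=0}\ldots\Res_{X_{r-1}-X_r=0}$. It is applied to power series in
$X$ divided by a power of $\Delta$, and only the homogeneous part of degree
$1-r$ contributes.

\begin{theorem}[{\cite[Thm.~9.12]{jk}, \cite[Thm.~3 and Remark~5]{ek1}}]
\label{jk}
Let $u$ be a polynomial in the $\beta_k$ and $\psi_{k,a}$. Put
$A=\sum Q_k\alpha_k$ and $Y_i=\sum Q_k\,\partial\sigma_k/\partial X_i$, where
$Q_2$ is invertible. Then
\[
  \int_\caln u\,e^A\ =\ c\,\Res\bigg[\frac{B(Y)}{\Delta^{2g-2}}
  \int_{T^{2g}}(u\,e^A)_T\bigg]
\]
with a constant $c\ne0$. Here $B(Y)$ is a sum of $(r-1)!$ terms
\[
  \frac{\exp\sum_i\mu_iY_i}{\prod_{j=1}^{r-1}(1-e^{Y_j-Y_{j+1}})}\,,\qquad
  \mu_i=\frac dr-\varepsilon_i,\ \ \varepsilon_i\in\{0,1\},\ \
  \sum_i\varepsilon_i=d,\ \ \varepsilon_r=1\,.
\]
\end{theorem}

Nothing more about the $\mu_i$ will be used. Modulo integers they are the
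degrees of the $x_i$ on a sum of line bundles. This fixes the sign convention
for the degree, which for us is $-d$.

The point is that $B$ simplifies in the variables $Z_i=e^{-Y_i}$:
\begin{equation}\label{kernel}
  B\ =\ \frac{G(Z_1,\ldots,Z_r)\,\prod_iZ_i^{1-d/r}}
  {\prod_{j=1}^{r-1}(Z_j-Z_{j+1})}\,.
\end{equation}
Here $G$, the sum of the monomials $\prod_{i<r}Z_i^{\varepsilon_i}$, is a
homogeneous polynomial of degree $d-1$.

\begin{prop}\label{products}
Let $F$, $f$ be power series with even indeterminate coefficients and
$\phi_1,\ldots,\phi_{2g}$ power series with odd ones, all without constant
term, and let $F'(0)=0$. Put $Z=\exp(-F')$ and $Z_i=Z(X_i)$. Then
\begin{multline*}
  \int_{\caln\times J}\exp\Big([F]_\omega+[f]_0+\sum_a[\phi_a]_a\Big)\\
  =\ c'\,\Res\frac{G(Z_1,\ldots,Z_r)\prod_{i=1}^r\Big(e^{f(X_i)}Z_i^{-\kappa}
  \prod_{a=1}^g\big(Z'\pm Z\phi_a'\phi_{a+g}'\big)(X_i)\Big)}
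  {\Delta^{2g-2}\prod_{j=1}^{r-1}(Z_j-Z_{j+1})}
\end{multline*}
with a constant $c'\ne0$ and a fixed sign.
\end{prop}
\pf
By Taylor expansion in the $Q_k$, Theorem~\ref{jk} remains true if we add to
the $Q_k$ elements of $\gm$, with coefficients depending on formal parameters.
Write $q=\sum F(X_i)$ as a function of $\sigma_2,\ldots,\sigma_r$. Then
$[F]_\omega$ is the sum of $\sum_k(\partial q/\partial\sigma_k)(\beta)\,\alpha_k$
and of terms free of the $\alpha_k$. So the theorem applies with
$Q_k=\partial q/\partial\sigma_k$. By the chain rule
$Y_i-Y_j=F'(X_i)-F'(X_j)$. As $B$ depends only on these differences, it is
given by (\ref{kernel}) with $Z_i=Z(X_i)$.

The classes $\lambda_i^a=\zeta_i^a+\xi_a$ form a basis of
$H^1(T^{2g}\times J)$, and $u\mapsto u_T$ takes the exponent to
\[
  \sum_{i=1}^r\Big(f(X_i)-F''(X_i)\sum_{a=1}^g\lambda_i^a\lambda_i^{a+g}
  +\sum_{a=1}^{2g}\phi_a'(X_i)\lambda_i^a\Big)\,.
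\]
The integral of its exponential over $T^{2g}\times J$ is a non-zero constant
times
\[
  \prod_ie^{f(X_i)}\prod_{a=1}^g\big(-F''\pm\phi_a'\phi_{a+g}'\big)(X_i)\,.
\]
Now use $-F''=Z'/Z$ and $1-d/r-g=-\kappa$.
\qed

\section{The generating function}

Put $\rho:=r(g-1)+d$, and let $\Phi_j$ be the part of $\Phi$ of order $j$ in
the $z_k$, $\eta_{a,k}$.

\begin{prop}\label{vanishing}
$\Phi_j=0$ in $H^*(\caln\times J)$ for $j>\rho$.
\end{prop}
\pf
Take further series $y=1+y_1x+\ldots$ and $f=f_1x+\ldots$ with even variables
and $\chi_1,\ldots,\chi_{2g}$ with odd variables, and put
\[
  \Psi\ =\ \exp\Big(-[\partial^{-1}\log y]_\omega+\kappa\,[\log y]_0+[f]_0
  +\sum_{a=1}^{2g}[\partial^{-1}\chi_a]_a\Big)\,.
\]
The classes $[x^k]_\omega$, $[x^k]_a$, $[x^k]_0$ generate
$H^*(\caln\times J)$, so the coefficients of $\Psi$ span it. By Poincar\'e
duality we have to show that $R:=\int_{\caln\times J}\Phi\Psi$ has degree at
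most $\rho$ in the $z_k$, $\eta_{a,k}$. Note that $R$ is a polynomial in all
the variables, for dimension reasons.

Proposition~\ref{products} applies with $Z=zy$. The factors $Z_i^{-\kappa}$
cancel, and $Z\phi_a'=y(\eta_a+z\chi_a)$ for $a\le g$. Thus
\[
  R\ =\ c'\,\Res\frac{G(Z_1,\ldots,Z_r)\prod_{i=1}^r\Big(e^{f(X_i)}
  \prod_{a=1}^g\big((zy)'\pm y(\eta_a+z\chi_a)\chi_{a+g}\big)(X_i)\Big)}
  {\Delta^{2g-2}\prod_{j=1}^{r-1}(Z_j-Z_{j+1})}\,.
\]
The right side still makes sense if the constant term of $z$ is a variable
$z_0$. It is then homogeneous in $z_0,z_1,\ldots$ and the $\eta_{a,k}$, of
degree
\[
  (d-1)+rg-(r-1)\ =\ \rho\,.
\]
Moreover $Z_j-Z_{j+1}$ is $X_j-X_{j+1}$ times a power series in $X$ with
constant term $z_1+z_0y_1$. So the right side equals $P/(z_1+z_0y_1)^N$ for
some $N$ and a polynomial $P$ that is homogeneous of degree $\rho+N$ in these
variables. Setting $z_0=1$, we see that $(z_1+y_1)^NR$ has degree at most
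$\rho+N$. Hence $R$ has degree at most $\rho$.
\qed

\begin{prop}\label{recursion}
$\Phi_0=1$, and for $j\ge0$
\begin{align*}
  \frac{\partial\Phi_{j+1}}{\partial z_k}&=\bigg(\kappa\,[x^k]_0
  -\frac{[x^{k+1}]_\omega}{k+1}-\sum_{i\ge1}z_i\frac\partial{\partial z_{i+k}}
  -\sum_{i\ge0}\sum_a\eta_{a,i}\frac\partial{\partial\eta_{a,i+k}}\bigg)\Phi_j\,,\\
  \frac{\partial\Phi_{j+1}}{\partial\eta_{a,k}}&=\bigg(\frac{[x^{k+1}]_a}{k+1}
  -\sum_{i\ge1}z_i\frac\partial{\partial\eta_{a,i+k}}\bigg)\Phi_j\,.
\end{align*}
In particular the coefficients of $\Phi_{\rho+1}$ generate all relations in
Proposition~\ref{vanishing}.
\end{prop}
\pf
Put $z_0=1$. For $k\ge1$ the derivation
$\sum_{i\ge0}\big(z_i\,\partial/\partial z_{i+k}
+\sum_a\eta_{a,i}\,\partial/\partial\eta_{a,i+k}\big)$ sends $z$ to $x^kz$ and
$\eta_a$ to $x^k\eta_a$. So it sends $\log z$ to $x^k$ and kills $\eta_a/z$.
For $k\ge0$ the derivation $\sum_{i\ge0}z_i\,\partial/\partial\eta_{a,i+k}$
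sends $\eta_a/z$ to $x^k$. Apply both to $\Phi$ and compare orders.
\qed

Here is the link with \cite{st}, which will not be needed below. Let $r=2$,
$\eta=0$ and $z=1+tx$. Completing the square in the $\xi_a$ shows that
$\int_J\Phi$ is a non-zero constant times $t^g$ times the generating function
of \cite{st} at $-t/2$. Since $\rho=2g-1$, Proposition~\ref{vanishing} says
that the coefficients of order $\ge g$ of that function vanish.

\section{The Leitideal}

The following two propositions complete the proof of Theorem~\ref{main}.

\begin{prop}\label{initial}
Every monomial $M$ with $\ell(M)\ge n+d$ is congruent modulo $I$ to a
combination of monomials of the same degree, of length $<n+d$ and of smaller
weight.
\end{prop}
\pf
We use two auxiliary gradings of $\D\otimes H^*(J)$. The degree $\ell_0$
counts the factors $\alpha_k$ together with the factors $\psi_{k,a}$ and
$\xi_a$ having $a\le g$. The multidegree $\nu=(\nu_1,\ldots,\nu_g)$ is defined
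by letting $\nu_a$ be the number of odd factors with index $a$ minus the
number with index $a+g$. The classes $[x^k]_\omega$, $[x^k]_a$, $[x^k]_0$ are
homogeneous for both gradings, of the same degrees as $\alpha_2$,
$\psi_{2,a}$, $\beta_2$ respectively. By Newton's identities they generate
$\D\otimes H^*(J)$.

Consider a monomial of order $j$ in the $z_k$, $\eta_{a,k}$. Its coefficient
in $\Phi$ is homogeneous for $\nu$ and for the cohomological degree, and has
$\ell_0$-degree at most $j$. The part of $\ell_0$-degree $j$ comes from
\[
  \exp\Big(-\sum_kz_k\frac{[x^{k+1}]_\omega}{k+1}
  +\sum_{a\le g}\sum_k\eta_{a,k}\frac{[x^{k+1}]_a}{k+1}\Big)\,.
\]
Up to non-zero factors we obtain in this way all products of $j$ generators
of $\ell_0$-degree one. These products span the part of $\ell_0$-degree $j$
over the part of $\ell_0$-degree zero. By Proposition~\ref{vanishing} and
descending induction, every monomial is therefore equal in
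$H^*(\caln\times J)$ to a combination of monomials with $\ell_0\le\rho$, with
the same $\nu$ and the same cohomological degree.

Replacing $(e_a,e_{a+g})$ by $(e_{a+g},-e_a)$ for some $a$ changes neither
lengths nor weights. So we may assume $\nu_a(M)\ge0$ for all $a$. Apply the
above to $M\xi_1\ldots\xi_g$ and take the K\"unneth component along
$\xi_1\ldots\xi_g$. This expresses $M$ modulo $I$ by monomials $M'$ with
$\nu(M')=\nu(M)$ and
\[
  \ell_0(M')\ \le\ \rho-g\ =\ n+d-1\,.
\]
On monomials of multidegree $\nu(M)$ the length equals $\ell_0$ and the weight
equals $2\ell_0-\sum\nu_a$. So every $M'$ has smaller weight than $M$.
\qed

\begin{prop}\label{optimal}
The ideal $I$ is zero in degrees $<2(n+d)$.
\end{prop}
\pf
It suffices to show that each $V_k$ has codimension at least $n+d$. By
Lemma~\ref{codim} the codimension is at least $k(r-k)(g-1)+\delta_k$, where
$\delta_k$ is the least positive integer congruent to $kd$ modulo $r$. We have
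$\delta_1=d$ and $\delta_{r-1}=r-d\ge d$. If $2\le k\le r-2$, then $r\ge4$ and
$k(r-k)\ge(r-1)+(r-3)$, so the codimension is at least $n+r-2\ge n+d$.
\qed

\section{Hecke cycles}

From now on $r\ge4$. We regard homology classes of $\calb$ as linear forms on
$\D$. Those vanishing on $I$ are the homology classes of $\caln$. Put
\[
  S\ :=\ Q_3^2-Q_2Q_4+\tfrac1{12}Q_2^4\,.
\]
For $0\le2m\le n$ let $h_m$ be the linear form of degree $2n+4m$ that vanishes
on the ideal generated by the $\beta_k$ and $\psi_{k,a}$, and that satisfies
\[
  h_m\Big(\exp\sum_kQ_k\alpha_k\Big)\ =\ Q_2^{n-2m}S^m\,.
\]

\begin{prop}\label{hecke}
If $d=1$ and $2m\le\lfloor\frac{r-1}2\rfloor(g-1)+1$, then $h_m$ vanishes on
$I$.
\end{prop}
\pf
We realize $h_m$ geometrically in two ways, one for each sign $\pm$. Fix
$p\in\Sigma$ with local parameter $t$. Let $\Lambda$ be the determinant of our
bundles, of degree $-1$. Let $\calb'$ be the stack of bundles $E'$ with
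determinant $\Lambda(\mp2mp)$, together with a trivialization modulo $t^{m+1}$
at $p$ that is compatible with the determinant. This is a torsor over the
stack without trivialization, under a group homotopy equivalent to $SL_r$.
Since the $\beta_k$ form a regular sequence,
$H^*(\calb')=\D/(\beta_2,\ldots,\beta_r)$. Let
$h'\in H_{2(n-2m)}(\calb')$ be the class that kills the $\psi_{k,a}$ and
takes $\exp\sum Q_k\alpha_k$ to $Q_2^{n-2m}$.

Let $Y$ be the variety of chains of lattices $L_0=\cz[[t]]^r,L_1,\ldots,L_m$,
increasing for the upper sign and decreasing for the lower sign, whose
successive quotients $\cals_1,\ldots,\cals_m$ are two-dimensional and killed
by $t$. It is a tower of Grassmann bundles associated with the bundles
$L_i/tL_i$. These are trivial in $K$-theory: for $L\subset L'$, filtering
$L'/tL$ in two ways gives $[L/tL]=[L'/tL']$. Hence
$H^*(Y)=H^*(G(2,r))^{\otimes m}$, the $i$-th factor being generated by the
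Chern classes of $\cals_i$. Let $h''\in H_{8m}(Y)$ be the product of the
classes of $G(2,4)\subset G(2,r)$.

Modifying $E'$ at $p$ by the lattice $L_m$ gives a bundle $E$ with determinant
$\Lambda$, hence a morphism $\pi:\calb'\times Y\to\calb$. We have
$\ch E=\ch E'\pm\sum_i\ch\cals_i\otimes\omega$. Put $p_k=k!\ch_k$. Since the
$\beta_k$ vanish on $\calb'$, it follows that
\[
  \pi^*\beta_k=0\,,\qquad\pi^*\psi_{k,a}=\psi_{k,a}\,,\qquad
  \pi^*\alpha_{k+1}=\alpha_{k+1}\pm(-1)^k\sum_ip_k(\cals_i)\,.
\]
For the tautological bundle on $G(2,4)$, and for its dual, the classes $p_1^4$,
$p_1^2p_2$, $p_2^2$, $p_1p_3$, $p_4$ have the integrals $2$, $0$, $2$, $-1$,
$0$. (These are the values of the character of the symmetric group for the
partition $(2,2)$.) Therefore
\[
  \int_{G(2,4)}\exp\Big(\pm\sum_k(-1)^kQ_{k+1}p_k\Big)\ =\ S
\]
for both signs, and $\pi_*(h'\times h'')=h_m$ in both cases.

By Lemma~\ref{sum} it now suffices to show, for each $k$, that $h_m$ comes from
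the homology of $\calb\setminus V_k$. Put $j=\min(k,r-k)$. Use the upper sign
if $k\ge r/2$ and the lower sign otherwise. If $E\in V_k$, then $E$ has a
subsheaf $F$ of rank $k$ and degree $\ge0$.

For the upper sign, $E'$ has degree $D=-1-2m$ and contains $F\cap E'$, which
has degree at least $e=-2m$. Here $re-kD=k-2m(r-k)$. For the lower sign, $E'$
has degree $D=-1+2m$ and contains $F$. With $e=0$ we get $re-kD=k-2mk$. In
both cases $re-kD\ge j-2mj$. By Lemma~\ref{codim}, $E'$ thus lies in a closed
substack $V'\subset\calb'$ of codimension at least
\begin{multline*}
  j(r-j)(g-1)+j-2mj\\
  =\ (n-2m+1)+(j-1)\big((r-j-1)(g-1)+1-2m\big)\,.
\end{multline*}
Since $r-j-1\ge\lfloor\frac{r-1}2\rfloor$, this exceeds $n-2m$. So $h'$ comes
from $\calb'\setminus V'$, and $\pi$ maps $(\calb'\setminus V')\times Y$ into
$\calb\setminus V_k$.
\qed

\section{Failure of self-duality}

We first prove the restriction announced in Section~1. Its essential feature
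is that the bound does not depend on the genus.

\begin{lemma}\label{socle}
Let $u\in K$, and suppose that $\beta_ku=0$ in $H^*(\caln)$ for all $k$. Then
\[
  \int_\caln u\,\alpha_2^{n-j}\alpha_3^j\ =\ 0\qquad\mbox{for }
  \binom{r-1}2<j\le n\,.
\]
\end{lemma}
\pf
Apply Theorem~\ref{jk} to $A=\epsilon(\alpha_2+s\alpha_3)$. Then
\[
  Y_i-Y_j\ =\ -\epsilon\,(X_i-X_j)\big(1-s(X_i+X_j)\big)\,.
\]
The integral of $(e^A)_T$ over $T^{2g}$ is a non-zero constant times
$\epsilon^{(r-1)g}H^g$. Here $H\in K[s]$ is the Hessian determinant of
$\sigma_2+s\sigma_3$ on $\{\sum X_i=0\}$, normalized so that $H\equiv1$ modulo
$\gm$. Put
\[
  P=\prod_{i<j}\big(1-s(X_i+X_j)\big)\in K[s]\,,\qquad
  P_0=\prod_{i+1<j}\big(1-s(X_i+X_j)\big)\,,
\]
and $U=H^g/P\in1+\gm K[[s]]$. Define a $\qz[[s]]$-linear form on $K[[s]]$,
coefficient by coefficient, by
\[
  \theta(v)\ =\ \Res\frac{u\,v\,P_0}
  {\Delta^{2g-2}\prod_{j=1}^{r-1}(X_j-X_{j+1})}\,.
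\]
Comparing coefficients of $\epsilon^n$, the lowest power that occurs, we get
\[
  \int_\caln u\,v\,(\alpha_2+s\alpha_3)^n\ =\ c''\,\theta(vU)\qquad
  \mbox{for all }v\in K\,,
\]
with a constant $c''\ne0$. By hypothesis the left side vanishes for $v\in\gm$.
So $\theta(vU)=0$ for all $v\in\gm K[[s]]$. Taking $v=1-U^{-1}$ gives
$\theta(U)=\theta(1)$. But $\theta(1)$ is a polynomial in $s$ of degree at most
$\deg_sP_0=\binom{r-1}2$.
\qed

\noindent
{\em Proof of Theorem~\ref{fails}.}
If $d>1$, then $\alpha_2^{n+1}$ is non-zero in $\D/\In(I)$ by
Proposition~\ref{optimal}. It has weight $2n+2$, while there are no negative
weights. So (\ref{selfdual}) fails.

Now let $d=1$, $r\ge4$, and let $m$ be as in the theorem. Write
$W_w\subset H^*(\caln)$ for the span of the monomials of weight $\le w$. Put
$i=2n+4m$ and $i'=2\dim\caln-i$. The weight of a monomial is at most twice its
length, so $W_{2n}=H^*(\caln)$ by Theorem~\ref{main}. Hence
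\[
  \gr_{2n}H^i\ =\ H^i/(W_{2n-1}\cap H^i)\,.
\]
By Poincar\'e duality this is dual to the subspace $O\subset H^{i'}$ orthogonal
to $W_{2n-1}$. Monomials of weight $<2n$ have integral zero
\cite[Thm.~0.2]{lmp}, so $O$ contains $W_0\cap H^{i'}=\gr_0H^{i'}$. We have to
show that this inclusion is strict.

By Proposition~\ref{hecke} there is a class $u\in H^{i'}$ with
$h_m(v)=\int_\caln uv$ for all $v\in\D$. Every term of $Q_2^{n-2m}S^m$ has
degree at least $n$. So $h_m$ vanishes on the monomials of weight $<2n$, that
is, $u\in O$. Since $h_m$ vanishes on the multiples of the $\beta_k$, we have
$\beta_ku=0$ for all $k$. Finally $Q_2^{n-2m}Q_3^{2m}$ occurs in
$Q_2^{n-2m}S^m$, so
\[
  \int_\caln u\,\alpha_2^{n-2m}\alpha_3^{2m}\ \ne\ 0\,.
\]
As $2m>\binom{r-1}2$, Lemma~\ref{socle} shows that $u$ is not a polynomial in
the $\beta_k$. Thus $u\notin W_0$, which is the asserted inequality.

It remains to find $m$. For $r=g=4$ take $m=2$. For $g>r\ge4$ we have
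\[
  \Big\lfloor\frac{r-1}2\Big\rfloor(g-1)+1\ \ge\ \frac{(r-2)r}2+1
  \ \ge\ \binom{r-1}2+2\,,
\]
so the prescribed interval contains an even integer.
\qed

\end{document}
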